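\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}[thm]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rend}{\hfill$\blacktriangleleft$}

\title{Almost sure norming of multitype branching processes without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the norming problem for Galton--Watson processes $(Z_n)$ with finitely or countably many types, assuming only that the mean matrix is irreducible with growth rate $\rho\in(1,\infty]$. There is always a non-decreasing function $U$ of the population such that $e^{-n}U(Z_n)$ converges almost surely to a finite limit, positive exactly on local survival. This extends the Schuh--Barbour theorem on infinite means to several types. The literal extension, in which $U$ depends only on the total size, turns out to be false already for two types. When $\rho<\infty$ we obtain a linear norming of Seneta--Heyde type, with no recurrence condition, and for power-law tails we identify the norming explicitly. The proofs use multiplicative martingales, compactness and max-plus algebra.
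\end{abstract}

\section{Introduction}

A basic question about a supercritical branching process is whether it can be normalised so as to converge to a limit which is finite, and positive on survival. For Galton--Watson processes with one type the answer has been known since 1977. If the mean is finite, one divides by suitable constants~\cite{seneta68,heyde}. If the mean is infinite, no constants will do~\cite{seneta69}, but Schuh and Barbour~\cite{sb} proved that there is always a function $U$ for which $e^{-n}U(Z_n)$ has such a limit. Thus every supercritical offspring law admits a norming.

With several types the theory stops short in two places. For finitely many types it covers finite means~\cite{ks,hoppe}, and we know of no counterpart of the Schuh--Barbour theorem. For infinitely many types, the general results we know of require the mean matrix to behave much like a finite one. The single-type proofs meet the same obstacle in both places. They rest on iterating the inverse of the generating function, and in several variables this inverse need not exist. In finite-mean problems a Perron--Frobenius eigenvector compensates for this by singling out a direction. There is no such eigenvector when a mean is infinite, and there may be none when the type space is infinite.

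In this article we fill both gaps. We show that every irreducible, locally supercritical process with countably many types admits a norming, and that the norming can be taken linear whenever the growth rate is finite. We also show that infinite means produce behaviour with no single-type analogue: the asymptotic size of the population can depend on more than one random parameter. As a result, no monotone function of the total size need converge to a non-constant limit, and the norming has to take the types into account.

The proofs are based on the multiplicative martingales of Heyde~\cite{heyde}, which correspond to backward orbits of the generating function. We obtain these orbits as subsequential limits of forward orbits, a device used by Iyer~\cite[Section~3]{iyer} for single-type processes in varying environments. A single orbit does not suffice here, because its martingale limit may be zero or infinite on much of the survival event. We therefore construct ordered families of orbits. One construction is a version, for curves, of the connecting orbit argument of Dancer and Hess~\cite{dh}. The other uses a slowly perturbed Poincar\'e series, in the manner of Patterson~\cite{patterson}.

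\subsection{Model and background}

Let $S$ be a finite or countable set of types, and let $\cN$ be the set of \emph{configurations} $z\colon S\to\mathbb N_0$ with $|z|:=\sum_x z(x)<\infty$. For $h\in[0,\infty]^S$ we write $\ip hz:=\sum_x h(x)z(x)$, with $0\cdot\infty=0$. Coordinates are written as $h(x)$ or $h_x$, and inequalities and limits of vectors are coordinatewise. In each generation, every individual of type $x$ is replaced, independently of all others, by a copy of an $\cN$-valued random variable $X^x$. We denote the resulting process by $(Z_n)_{n\in\mathbb N_0}$ and its filtration by $(\cF_n)$. Its law is $\Pb_z$ when $Z_0=z$, and $\Pb_x$ when it starts from one individual of type $x$. The generating function and the mean matrix are
\[
f_x(s):=\E\Big[\prod_{y}s_y^{X^x(y)}\Big],\quad s\in[0,1]^S,
\qquad M_{xy}:=\E[X^x(y)]\in[0,\infty].
\]
We call $M$ \emph{irreducible} if for all $x,y$ there is $n\ge 1$ with $M^n_{xy}>0$, and \emph{primitive} if one $n$ serves for all $x,y$. Fix a type $o$. For irreducible $M$, supermultiplicativity shows that the \emph{growth rate}
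\[
\rho:=\limsup_{n\to\infty}(M^n_{oo})^{1/n}=\sup_{n\geq1}(M^n_{oo})^{1/n}
\]
does not depend on $o$. Our standing assumption is that
\begin{equation}\label{eq:standing}
M\text{ is irreducible and }1<\rho\le\infty .
\end{equation}
The event of \emph{local survival} is $\cL:=\{Z_n(o)\geq1\text{ infinitely often}\}$, and we set $r_x:=\Pb_x(\cL)$. By Lemma~\ref{lem:basic} below, $\cL$ has positive probability and, up to null sets, does not depend on $o$.

\begin{rmq}
If $S$ is finite, then $\cL$ is almost surely the usual survival event, and $\rho=\infty$ precisely when some entry of $M$ is infinite. Otherwise $\rho$ is the Perron root of $M$.\rend
\end{rmq}

For finite $S$ and finite means, Kesten and Stigum~\cite{ks} determined when $\rho^{-n}Z_n$ has a non-zero limit, and Hoppe~\cite{hoppe} supplied norming constants in the remaining case. For infinite type spaces, limit theorems have been proved under positive recurrence or ergodicity conditions on the means. See Moy~\cite{moy}, Asmussen and Hering~\cite{ah} and Bansaye, Berah and Cloez~\cite{bbc}, and Hering~\cite{hering} for a Seneta--Heyde theorem. Biggins and Kyprianou~\cite{bk} treat branching random walks, where translation invariance is available.

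The infinite-mean theory concerns one type. Darling~\cite{darling} and Davies~\cite{davies} showed that $\log Z_n$ grows geometrically when the offspring law has a power tail of index less than one. Schuh and Barbour~\cite{sb} dealt with arbitrary laws, and Cohn and Schuh~\cite{cs} studied the continuity of the limits that arise. Extensions to random environments appear in~\cite{hz}. Davies' theorem is a basic tool in the study of distances in random graphs with infinite-variance degrees~\cite{hhz}.

\subsection{Main results}

Our first result holds for every process satisfying~\eqref{eq:standing}.

\begin{thm}\label{thm:clock}
There is a non-decreasing function $U\colon\cN\to[0,\infty)$ such that, for every $z\in\cN$, $\Pb_z$-almost surely,
\[
W:=\lim_{n\to\infty}e^{-n}U(Z_n)\ \text{ exists and is finite,}\qquad\text{and}\qquad \{W>0\}=\cL .
\]
\end{thm}

\begin{rmq}
Equivalently, $\log U(Z_n)-n$ converges on $\cL$. The age of the population can therefore be read from its current state, up to an error which converges. For one type and infinite mean, this is the theorem of~\cite{sb}.\rend
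\end{rmq}

When the growth rate is finite, a weighted count of the individuals suffices.

\begin{thm}\label{thm:sh}
Suppose that $\rho<\infty$.
\begin{enumerate}
\item\label{it:poincare} There are random variables $V^x\in[0,\infty)$, $x\in S$, with $\Pb(V^x>0)=r_x$, whose Laplace transforms $\varphi_x(\theta):=\E[e^{-\theta V^x}]$ satisfy
\begin{equation}\label{eq:poincare}
\varphi(\rho\theta)=f(\varphi(\theta)),\qquad\theta>0 .
\end{equation}
\item\label{it:sh} The weights $h_n(x):=-\log\varphi_x(\rho^{-n})\in(0,\infty)$ satisfy $h_n(x)^{1/n}\to1/\rho$ for every $x$. For every $z\in\cN$, $\Pb_z$-almost surely, $\ip{h_n}{Z_n}$ converges to a finite limit, which is positive exactly on $\cL$.
\end{enumerate}
\end{thm}

\begin{rmq}
For finite $S$ and primitive $M$, this goes back to Hoppe~\cite{hoppe}. For infinite $S$ we assume no eigenvector, no recurrence, no homogeneity, and no moments beyond those implied by $\rho<\infty$. The result applies, for example, to any irreducible branching random walk with $1<\rho<\infty$, on any countable graph and in any fixed environment.\rend
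\end{rmq}

We next turn to finitely many types with an infinite mean, where we can say more.

\begin{thm}\label{thm:finite}
Suppose that $S$ is finite, $M$ is primitive, and some entry of $M$ is infinite. Then $U$ in Theorem~\ref{thm:clock} can be chosen so that Items~\ref{it:atomless} and~\ref{it:scalar} below hold, for every initial configuration. Moreover, Item~\ref{it:nolinear} holds.
\begin{enumerate}
\item\label{it:atomless} The law of $W$ has no atom in $(0,\infty)$.
\item\label{it:scalar} There are a non-decreasing function $U_0\colon\mathbb N_0\to[0,\infty)$ and an integer $p$ such that, almost surely,
\[
W\le\liminf_{n\to\infty}e^{-n}U_0(|Z_n|)\le\limsup_{n\to\infty}e^{-n}U_0(|Z_n|)\le e^{p}\,W .
\]
\item\label{it:nolinear} Let $c_n\in[0,\infty)^S$. If, along some subsequence, $\ip{c_n}{Z_n}$ is tight under every $\Pb_x$, then it tends to $0$ in probability along that subsequence.
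\end{enumerate}
\end{thm}

Item~\ref{it:nolinear} rules out a linear norming. To see whether Item~\ref{it:scalar} can be improved to convergence, we consider power tails. Suppose there is $\gamma\in(0,1)$ such that, whenever $M_{xy}>0$, for some $a_{xy}\in[1,\infty)$,
\begin{equation}\label{eq:tails}
\log\E[X^x(y)\wedge B]=(1-1/a_{xy})\log B+O\big((\log B)^\gamma\big),\qquad B\to\infty .
\end{equation}
This holds with $a_{xy}=1$ if $M_{xy}<\infty$. It holds with $a_{xy}=1/\alpha$ under Davies' condition $\Pb(X^x(y)>B)=B^{-\alpha}e^{O((\log B)^\gamma)}$, where $\alpha\in(0,1]$. Put $a_{xy}:=0$ when $M_{xy}=0$, and define
\[
\beta:=\max_{k\ge1}\ \max_{x_1,\dots,x_k}(a_{x_1x_2}\cdots a_{x_kx_1})^{1/k},
\qquad (\Phi\ell)_y:=\beta^{-1}\max_x\ell_xa_{xy}\quad(\ell\in[0,\infty)^S).
\]
We use two facts from max-plus Perron--Frobenius theory, valid for finite $S$ and irreducible $(a_{xy})$; see~\cite[Chapter~3]{bcoq}. First, there is $\omega\in(0,\infty)^S$ with $\max_y a_{xy}\omega_y=\beta\omega_x$ for all $x$. Second, there is $n_0$ such that
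\begin{equation}\label{eq:cyclic}
\Phi^{n+\sigma}=\Phi^n\qquad\text{for all }n\geq n_0 .
\end{equation}
Here $\sigma$ is the least common multiple of the periods of the strongly connected components of the directed graph formed by the cycles attaining $\beta$. Finally, set $\ell(z)_x:=\log(z(x)\vee1)$.

\begin{thm}\label{thm:power}
Suppose that $S$ is finite, $M$ is primitive, \eqref{eq:tails} holds, and some $a_{xy}>1$. Then $\beta>1$ and, almost surely on survival, the limits
\[
\xi^{(i)}:=\lim_{n\to\infty}\beta^{-(\sigma n+i)}\,\ell(Z_{\sigma n+i}),\qquad i\in\mathbb N_0,
\]
exist in $(0,\infty)^S$ and satisfy $\xi^{(i+1)}=\Phi\xi^{(i)}$. Moreover, $\beta^{-n}\max_x\omega_x\ell(Z_n)_x$ converges to a limit in $(0,\infty)$.
\end{thm}

As an application, we show that the literal multitype version of the Schuh--Barbour theorem fails, even if the norming function is allowed to depend on $n$.

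\begin{cor}\label{cor:counter}
Let $S=\{1,2\}$. Suppose that an individual of type $2$ has one child of each type, and that an individual of type $1$ has $\zeta$ children, all of type $2$, where $\Pb(\zeta\ge j)=j^{-1/4}$ for $j\in\mathbb N$. Start from one individual. If $U_n$ are non-decreasing functions and $U_n(|Z_n|)$ converges in probability in $[-\infty,\infty]$, then the limit is almost surely constant.
\end{cor}

\begin{rmq}
We note what is not proved here. If $S$ is infinite, the population may survive without surviving locally. On that event the limits in Theorems~\ref{thm:clock} and~\ref{thm:sh} vanish, and we say nothing about its growth. We establish the absence of atoms only in the setting of Theorem~\ref{thm:finite}; it cannot hold in general, since~\eqref{eq:standing} allows deterministic processes. Outside Theorem~\ref{thm:power}, the normings come from compactness and are not explicit.\rend
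\end{rmq}

\subsection{Organisation of the paper}

Section~\ref{sec:clock} contains two preliminary lemmas and the proof of Theorem~\ref{thm:clock}. Theorem~\ref{thm:sh} is proved in Section~\ref{sec:sh}, and Theorem~\ref{thm:finite} in Section~\ref{sec:finite}. Sections~\ref{sec:power} and~\ref{sec:counter} treat Theorem~\ref{thm:power} and Corollary~\ref{cor:counter}. They use nothing from the earlier sections except Lemma~\ref{lem:basic}.

\section{Proof of Theorem~\ref{thm:clock}}\label{sec:clock}

\subsection{Fixed points and Heyde martingales}

It is convenient to work with $g(u):=\one-f(\one-u)$, whose iterates are
\begin{equation}\label{eq:iterates}
g^n_x(u)=1-\E_x\Big[\prod_y(1-u_y)^{Z_n(y)}\Big],\qquad u\in[0,1]^S .
\end{equation}
The map $g$ is non-decreasing. Since every individual has finitely many children, dominated convergence shows that $g$ is continuous in the product topology. No moment condition is needed for this.

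\begin{lem}\label{lem:basic}
The following hold.
\begin{enumerate}
\item\label{it:b1} For every $y\in S$, almost surely,
\[
\cL=\{Z_n(y)\geq1\text{ infinitely often}\}=\{\limsup_{n\to\infty} Z_n(y)=\infty\}.
\]
\item\label{it:b2} We have $g(r)=r$. Every fixed point $u\neq0$ of $g$ has positive coordinates and satisfies $u\geq r$.
\item\label{it:b3} There is a finitely supported $v\in[0,1]^S\setminus\{0\}$ such that, for all $\eps\in(0,1]$, we have $g(\eps v)\ge\eps v$ and $g^n(\eps v)\uparrow r$. In particular, $r_x>0$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:standing}, $\sup_mM^m_{xy}=\infty$ for all $x,y$. Hence, given $N$, there is $m$ with $\delta:=\Pb_x(Z_m(y)\geq N)>0$. Let $E$ be the event that $Z_n(y)\geq N$ for some $n\geq n_1$. Then $\Pb(E\mid\cF_n)\geq\delta$ whenever $n\ge n_1$ and $Z_n(x)\geq1$. By L\'evy's zero-one law, $E$ occurs almost surely on $\{Z_n(x)\geq1\text{ infinitely often}\}$. As $x,y,N,n_1$ are arbitrary, Item~\ref{it:b1} follows.

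An individual's progeny survives locally if and only if the progeny of one of its children does, so $g(r)=r$. Suppose that $g(u)=u$ and $u_y>0$. Then $u_x\geq\Pb_x(Z_n(y)\geq1)u_y$ for all $n$, so $u_x>0$ for every $x$. The bounded martingale $\prod_y(1-u_y)^{Z_n(y)}$ is at most $(1-u_o)^{Z_n(o)}$, so by Item~\ref{it:b1} its limit vanishes on $\cL$. Taking expectations gives $1-u_x\le1-r_x$, which proves Item~\ref{it:b2}.

For Item~\ref{it:b3}, choose $n$ with $M^n_{oo}>1$. By monotone convergence there are a finite set $F\ni o$ and $K<\infty$ such that the matrix
\[
A_{xy}:=\E\big[X^x(y)\one_{|X^x|\le K}\big],\qquad x,y\in F,
\]
satisfies $A^n_{oo}>1$. Thus $Av=\lambda v$ for some $\lambda>1$ and some non-zero $v\geq0$, which we extend by zero outside $F$. For $x\in F$ we have $g_x(\eps v)\geq\eps\lambda v_x-O(\eps^2)$, so $g(\eps v)\geq\eps v$ for all small $\eps$. After rescaling $v$, this holds for all $\eps\le1$. The iterates $g^n(\eps v)$ then increase to a non-zero fixed point, which is at least $r$ by Item~\ref{it:b2}. It is also at most $r$, since $g_x^n(\eps v)\le\Pb_x(Z_n(y)\geq1\text{ for some }y\in F)$, and the upper limit of this probability is at most $r_x$ by Item~\ref{it:b1}.
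\end{proof}

We call $(u_n)_{n\in\mathbb N_0}$ a \emph{backward orbit} if $0\le u_n\le r$ and $u_n=g(u_{n+1})$ for all $n$.

\begin{lem}\label{lem:heyde}
Let $(u_n)$ be a backward orbit, and set $h_n:=-\log(\one-u_n)\in[0,\infty]^S$. Under every $\Pb_z$, the following hold.
\begin{enumerate}
\item The limit $Y:=\lim_n\ip{h_n}{Z_n}$ exists almost surely in $[0,\infty]$, vanishes off $\cL$, and satisfies $\E_z[e^{-Y}]=e^{-\ip{h_0}{z}}$.
\item Let $(u_n^{(j)})_n$, $j\in\mathbb N$, be backward orbits depending monotonically on $j$, with limits $Y^{(j)}$. If $u_0^{(j)}\to0$, then $Y^{(j)}\to0$ almost surely. If $u_0^{(j)}\to r$, then $Y^{(j)}\to\infty$ almost surely on $\cL$.
\end{enumerate}
\end{lem}

\begin{proof}
By the branching property, $e^{-\ip{h_n}{Z_n}}$ is a bounded martingale. It is at least
\[
\prod_y(1-r_y)^{Z_n(y)}=\Pb_z(\cL^c\mid\cF_n),
\]
which tends to $1$ off $\cL$. This proves the first item. In the second, $Y^{(j)}$ is monotone in $j$ and vanishes off $\cL$. In the two cases, $\E_z[e^{-Y^{(j)}}]$ tends to $1$ and to $\Pb_z(\cL^c)$ respectively, and the conclusions follow.
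\end{proof}

\subsection{Construction of the norming}

The main ingredient is a monotone invariant curve joining $0$ to $r$. Its existence is proved in Section~\ref{sec:curve}.

\begin{prop}\label{prop:curve}
There is a non-increasing map $u\colon\mathbb R\to[0,1]^S$ such that
\[
u(t)=g(u(t+1))\ \text{ for all }t,\qquad\lim_{t\to\infty}u(t)=0,\qquad\lim_{t\to-\infty}u(t)=r .
\]
If $S$ is finite, then $u$ can be chosen continuous, with values in $[0,1)^S$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:clock}]
Put $h(t):=-\log(\one-u(t))$. For each $t$, the sequence $(u(t+n))_n$ is a backward orbit. By Lemma~\ref{lem:heyde},
\begin{equation}\label{eq:Yt}
Y_t:=\lim_{n\to\infty}\ip{h(t+n)}{Z_n}
\end{equation}
exists almost surely, simultaneously for all rational $t$. It is non-increasing in $t$, vanishes off $\cL$, tends to $0$ as $t\to\infty$, and tends to $\infty$ on $\cL$ as $t\to-\infty$. Since $\cN$ is countable, we may fix $c\in(0,\infty)$ with $\Pb_z(Y_t=c)=0$ for all $z\in\cN$ and $t\in\mathbb Q$. With $\sup\varnothing=-\infty$, define
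\begin{equation}\label{eq:T}
T(z):=\sup\{t\in\mathbb R\colon\ip{h(t)}z>c\},\qquad\tau:=\sup\{t\in\mathbb Q\colon Y_t>c\}.
\end{equation}
The function $T$ is non-decreasing, and $T(z)<\infty$ because $h(t)\to0$ and $z$ is finite. Almost surely, $\tau$ is finite on $\cL$ and equals $-\infty$ off $\cL$.

If $t<\tau$ is rational, then $Y_t>c$, so~\eqref{eq:Yt} gives $T(Z_n)\geq t+n$ for all large $n$. If $t>\tau$ is rational, then $Y_t<c$ by the choice of $c$. Since $h$ is non-increasing, this gives $T(Z_n)\le t+n$ for all large $n$. Hence $T(Z_n)-n\to\tau$, and the theorem holds with $U:=e^T$ and $W=e^\tau$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:curve}}\label{sec:curve}

\begin{proof}[Proof of Proposition~\ref{prop:curve}]
Fix positive summable weights $(\pi_x)_{x\in S}$, and write $|u|_\pi:=\sum_x\pi_x|u_x|$ and $R:=|r|_\pi$. The metric $|u-u'|_\pi$ induces the product topology on the compact space $[0,1]^S$.

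Let $v$ be as in Lemma~\ref{lem:basic}. For $\eps\in(0,1]$, let $I_\eps$ be the line segment from $\eps v$ to $g(\eps v)$. Concatenate the segment from $0$ to $\eps v$ with the paths $I_\eps,g(I_\eps),g^2(I_\eps),\dots$, and add the endpoint $r$. By Lemma~\ref{lem:basic}, the result is a continuous non-decreasing path from $0$ to $r$. For each $\alpha\in[0,R]$, it contains exactly one point $\Gamma_\eps(\alpha)$ with $|\Gamma_\eps(\alpha)|_\pi=\alpha$, and by monotonicity
\[
|\Gamma_\eps(\alpha)-\Gamma_\eps(\alpha')|_\pi=|\alpha-\alpha'| .
\]
For $w\in I_\eps$ we have $g(w)\geq g(\eps v)\geq w$, and this inequality is preserved by applying $g$. Thus, for $\alpha\geq\eps|v|_\pi$, the point $g(\Gamma_\eps(\alpha))$ lies on the path and dominates $\Gamma_\eps(\alpha)$.

By the Arzel\`a--Ascoli theorem, $\Gamma_\eps$ converges uniformly along some sequence $\eps\to0$. The limit $\Gamma$ is continuous and non-decreasing, with $|\Gamma(\alpha)|_\pi=\alpha$, $\Gamma(0)=0$ and $\Gamma(R)=r$. By continuity of $g$,
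\begin{equation}\label{eq:kappa}
g(\Gamma(\alpha))=\Gamma(\kappa(\alpha)),\qquad\text{where }\ \kappa(\alpha):=|g(\Gamma(\alpha))|_\pi\geq\alpha .
\end{equation}
The map $\kappa\colon[0,R]\to[0,R]$ is continuous and non-decreasing, and it fixes $0$ and $R$. Any other fixed point would yield a fixed point $u\le r$ of $g$ different from $0$ and $r$, contrary to Lemma~\ref{lem:basic}. So $\kappa(\alpha)>\alpha$ on $(0,R)$. Let $\kappa^-(\alpha):=\min\{\alpha'\colon\kappa(\alpha')=\alpha\}$, a non-decreasing right inverse of $\kappa$.

Fix $\alpha_0\in(0,R)$, and define $\alpha(t)$ recursively by
\[
\alpha(t):=\begin{cases}
\alpha_0-t\,(\kappa(\alpha_0)-\alpha_0),& -1<t\le0,\\
\kappa(\alpha(t+1)),& t\le-1,\\
\kappa^-(\alpha(t-1)),& t>0 .
\end{cases}
\]
Then $\alpha(t)=\kappa(\alpha(t+1))$ for all $t$. On $(-1,0]$ the values lie in $[\alpha_0,\kappa(\alpha_0))$, so on $(0,1]$ they are less than $\alpha_0$. Hence $\alpha(\cdot)$ is non-increasing on $(-1,1]$. Applying $\kappa$ and $\kappa^-$ repeatedly shows that it is non-increasing on $\mathbb R$. Its limits at $+\infty$ and $-\infty$ are fixed points of $\kappa$, so they equal $0$ and $R$. By~\eqref{eq:kappa}, $u(t):=\Gamma(\alpha(t))$ has the required properties.

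Now suppose that $S$ is finite, and let $\alpha<R$. The iterates of $\alpha$ under $\kappa^-$ tend to $0$, so $\Gamma(\alpha)=g^j(w)$ for some $j$ and some $w\in[0,1)^S$. By~\eqref{eq:iterates}, $\Gamma(\alpha)\in[0,1)^S$. If $w\le w'$ are distinct points of $[0,1)^S$, then $g(w)\neq g(w')$, because every type can be born to some type. Therefore $\kappa$ is strictly increasing, and so is a homeomorphism of $[0,R]$. It follows that $\alpha(\cdot)$ is continuous with values in $(0,R)$, which proves the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:sh}}\label{sec:sh}

We begin with a lower bound on local growth.

\begin{lem}\label{lem:diverge}
If $1<\lambda<\rho$, then $\sum_n\lambda^{-n}Z_n(o)=\infty$ almost surely on $\cL$, under every $\Pb_x$.
\end{lem}

\begin{proof}
Choose $p,K\in\mathbb N$ with $m:=\E_o[Z_p(o)\wedge K]>\lambda^p$. Every $p$ generations, retain at most $K$ type-$o$ descendants of each retained individual. Under $\Pb_o$ this defines a single-type Galton--Watson process with bounded offspring and mean $m>1$. Divided by $m^n$, it is a martingale bounded in $L^2$, so its limit is positive with positive probability. Hence the vector $u_x:=\Pb_x(\sum_n\lambda^{-n}Z_n(o)=\infty)$ is non-zero. The series diverges for an individual if and only if it diverges for one of its children, so $g(u)=u$. Lemma~\ref{lem:basic} gives $u\geq r$. Since divergence implies $\cL$, the lemma follows.
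\end{proof}

\subsection{Proof of Item~\ref{it:poincare} of Theorem~\ref{thm:sh}}

The series $\sum_n\rho^{-n}Z_n(o)$ satisfies~\eqref{eq:poincare} up to the contribution of its first term. We perturb it so that this term becomes negligible.

\begin{proof}[Proof of Item~\ref{it:poincare} of Theorem~\ref{thm:sh}]
For $0<\delta<\log\rho$ and $m\in\mathbb N$, set
\[
w_n:=\rho^{-n}e^{\delta\min(n,\,2m-n)},\qquad V_{\delta,m}:=\sum_{n=0}^\infty w_nZ_n(o).
\]
Then $w_0=1$, $w_n\le1$, and $w_{n+1}/w_n\in\{e^{-\delta}/\rho,\,e^{\delta}/\rho\}$. Given $x$, choose $i$ with $M^i_{ox}>0$. Since $M^i_{ox}M^n_{xo}\le M^{n+i}_{oo}\le\rho^{n+i}$, we have $\E_x[V_{\delta,m}]<\infty$.

As $m\to\infty$, $V_{\delta,m}$ increases to $\sum_n(e^\delta/\rho)^nZ_n(o)$, which is infinite on $\cL$ by Lemma~\ref{lem:diverge}. We may therefore choose $m$ with $\E_o[1-e^{-\delta V_{\delta,m}}]>r_o/2$. By continuity, there is then $\eta\in(0,\delta)$ such that $V_\delta:=\eta V_{\delta,m}$ satisfies
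\begin{equation}\label{eq:normalise}
\E_o[1-e^{-V_\delta}]=r_o/2 .
\end{equation}

Put $u^\delta_x(\theta):=\E_x[1-e^{-\theta V_\delta}]$. Under $\Pb_x$, the variable $V_\delta$ is the sum of $\eta\one_{x=o}$ and one contribution from each child. Each contribution lies between $e^{-\delta}/\rho$ and $e^\delta/\rho$ times the value of $V_\delta$ for the process started by that child. Hence
\begin{equation}\label{eq:sandwich}
g\big(u^\delta(e^{-\delta}\theta/\rho)\big)\le u^\delta(\theta)\le g\big(u^\delta(e^{\delta}\theta/\rho)\big)+\theta\delta\one .
\end{equation}
By a diagonal argument, there is a sequence $\delta\to0$ along which, for every $x$, the law of $V_\delta$ under $\Pb_x$ converges weakly on $[0,\infty]$. Let $V^x$ have the limiting law, and set $u_x(\theta):=\E[1-e^{-\theta V^x}]$ for $\theta>0$. Then $u^\delta(\theta)\to u(\theta)$. By concavity in $\theta$, the vectors $u^\delta(e^{\pm\delta}\theta)$ are within a factor $e^\delta$ of $u^\delta(\theta)$. Passing to the limit in~\eqref{eq:sandwich} gives
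\begin{equation}\label{eq:ueq}
u(\theta)=g(u(\theta/\rho)),
\end{equation}
which is~\eqref{eq:poincare}. Off $\cL$ we have $V_\delta\le\delta\sum_nZ_n(o)\to0$, so $u(\theta)\le r$.

By~\eqref{eq:ueq}, the vectors $u(0+)=(\Pb(V^x=\infty))_x$ and $u(\infty)=(\Pb(V^x>0))_x$ are fixed points of $g$, and both are at most $r$. By~\eqref{eq:normalise}, $u_o(0+)\le r_o/2\le u_o(\infty)$. Lemma~\ref{lem:basic} now forces $u(0+)=0$ and $u(\infty)=r$.
\end{proof}

\subsection{Proof of Item~\ref{it:sh} of Theorem~\ref{thm:sh}}

\begin{proof}[Proof of Item~\ref{it:sh} of Theorem~\ref{thm:sh}]
Each $V^x$ is finite and not almost surely zero. So $\psi_x(\theta):=-\log\varphi_x(\theta)$ is positive and finite for $\theta>0$. It is also increasing and concave, with $\psi_x(0+)=0$. For $j\in\mathbb Z$, the sequence $(u(\rho^{j-n}))_n$ is a backward orbit by~\eqref{eq:ueq}. Let
\[
Y^{(j)}:=\lim_{n\to\infty}\ip{\psi(\rho^{j-n})}{Z_n},
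\]
so that $Y^{(0)}=\lim_n\ip{h_n}{Z_n}$. Concavity gives
\[
Y^{(-j)}\geq\rho^{-j}Y^{(0)}\quad\text{and}\quad Y^{(j)}\le\rho^jY^{(0)},\qquad j\geq0 .
\]
By Lemma~\ref{lem:heyde}, $Y^{(-j)}\to0$, so $Y^{(0)}<\infty$. By the same lemma, $Y^{(j)}\to\infty$ on $\cL$, so $Y^{(0)}>0$ on $\cL$, while $Y^{(0)}=0$ off $\cL$.

It remains to find the decay rate of the weights. Concavity gives $h_n(x)\geq\rho^{-n}h_0(x)$. In the other direction, \eqref{eq:iterates} and~\eqref{eq:ueq} show that, for every $p\in\mathbb N$,
\[
u_x(\theta)\geq\E_x\Big[1-\big(1-u_x(\theta\rho^{-p})\big)^{Z_p(x)}\Big].
\]
By Fatou's lemma, $\liminf_{\theta\to0}u_x(\theta)/u_x(\theta\rho^{-p})\geq M^p_{xx}$. Since $h_n(x)\sim u_x(\rho^{-n})$, it follows that $\limsup_nh_n(x)^{1/n}\le(M^p_{xx})^{-1/p}$ whenever $M^p_{xx}>0$. Optimising over $p$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}

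In this section $d:=|S|$ is finite and $u$ is the continuous curve of Proposition~\ref{prop:curve}. We keep the notation of~\eqref{eq:Yt} and~\eqref{eq:T}. For $s\in[0,\infty)^S$, let $k_x(s):=-\log f_x(e^{-s})$. Then $k^n_x(s)=-\log\E_x[e^{-\ip s{Z_n}}]$ and $h(t)=k(h(t+1))$.

Since $M$ is primitive and has an infinite entry, there is $p$ with $M^p_{xy}=\infty$ for all $x,y$. The function $s_y\mapsto-\log\E_x[e^{-s_yZ_p(y)}]$ is a lower bound for $k^p_x(s)$, and has infinite slope at $0$. Thus, for every $K<\infty$, there is $\eta>0$ such that
\begin{equation}\label{eq:steep}
\min_xk^p_x(s)\geq K\max_ys_y\qquad\text{whenever }\max_ys_y\le\eta .
\end{equation}

\subsection{Proof of Item~\ref{it:atomless} of Theorem~\ref{thm:finite}}

The result follows from the next lemma, which we prove afterwards.

\begin{lem}\label{lem:atoms}
For all $z\in\cN$, $t\in\mathbb R$ and $b\in(0,\infty)$, we have $\Pb_z(Y_t=b)=0$.
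\end{lem}

\begin{proof}[Proof of Item~\ref{it:atomless} of Theorem~\ref{thm:finite}]
Fix $t\in\mathbb R$. The map $s\mapsto\E_z[e^{-Y_s}]=e^{-\ip{h(s)}z}$ is continuous, and $Y_s$ is monotone in $s$. Hence $Y_s\to Y_t$ almost surely as $s\to t$ through rational values. On $\{\tau=t\}$ we have $Y_s>c$ for rational $s<t$, and $Y_s\le c$ for rational $s>t$. So $Y_t=c$ almost surely on this event, and Lemma~\ref{lem:atoms} gives $\Pb_z(W=e^t)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:atoms}]
Given $\cF_n$, the variable $Y_t$ is a sum of independent contributions, one for each individual of generation $n$. An individual of type $x$ contributes a copy of $Y_{t+n}$ under $\Pb_x$. Suppose that $\Pb_z(Y_t=b)>0$. By L\'evy's zero-one law, there are configurations $z_n$ such that
\begin{equation}\label{eq:conc}
q_n:=\Pb_{z_n}(Y_{t+n}=b)\to1 .
\end{equation}
As $b>0$, we have $z_n\neq0$ for large $n$. We use the following claim.

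\begin{clm}\label{clm:small}
If~\eqref{eq:conc} holds, then $\max_y\Pb_y(Y_{t+n}>0)\to0$.
\end{clm}

Take $n$ so large that this maximum is at most $1/2$. List the individuals of $z_n$, and let $P_j$ be the probability that the first $j$ of them all contribute zero. Then $P_0=1$ and $P_{j+1}\geq P_j/2$. If $P_{|z_n|}>1/2$, then $q_n\le1/2$. Otherwise $P_j\in[1/4,1/2]$ for some $j$, and every atom of the sum of the first $j$ contributions has mass at most $3/4$. Conditioning on the remaining contributions, we get $q_n\le3/4$. Either bound contradicts~\eqref{eq:conc}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:small}]
Fix $y$. For each $x$ we have $M^p_{xy}=\infty$, so the support of $Z_p$ under $\Pb_x$ contains a sequence whose $y$-coordinate is strictly increasing. Passing to a subsequence that is non-decreasing in every coordinate, we find configurations $z'_x\le z''_x$ in this support with $z'_x(y)<z''_x(y)$. Let $\delta>0$ be the least of the probabilities $\Pb_x(Z_p=z'_x)$ and $\Pb_x(Z_p=z''_x)$, over $x\in S$.

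Single out one individual of $z_n$, say of type $x$. Let $A$ be the total contribution of the other individuals, plus an independent copy of $Y_{t+n+p}$ under $\Pb_{z'_x}$. Let $B$ be an independent copy of $Y_{t+n+p}$ under $\Pb_{z''_x-z'_x}$. Conditioning on the descendants of the chosen individual after $p$ generations gives
\[
1-q_n\geq\delta\,\Pb(A\neq b)\qquad\text{and}\qquad1-q_n\geq\delta\,\Pb(A+B\neq b).
\]
Since $b<\infty$ and $z''_x-z'_x$ contains an individual of type $y$,
\[
\Pb_y(Y_{t+n+p}>0)\le\Pb(B>0)\le2(1-q_n)/\delta\to0 .\qedhere
\]
\end{proof}

\subsection{Proofs of Items~\ref{it:scalar} and~\ref{it:nolinear} of Theorem~\ref{thm:finite}}

\begin{proof}[Proof of Item~\ref{it:scalar} of Theorem~\ref{thm:finite}]
Set $U_0(N):=U(N\one)$, so that $U(z)\le U_0(|z|)$ by monotonicity. By~\eqref{eq:steep} with $K=d$, there is $t_0$ such that, for $t\geq t_0$ and all $z$,
\[
\ip{h(t+p)}{|z|\one}\le d\,|z|\max_yh_y(t+p)\le|z|\min_xh_x(t)\le\ip{h(t)}z .
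\]
Hence $T(|z|\one)\le T(z)+p$ whenever $T(z)\geq t_0$. On survival $T(Z_n)\to\infty$, so eventually $U(Z_n)\le U_0(|Z_n|)\le e^pU(Z_n)$. On extinction, all three quantities are eventually zero.
\end{proof}

\begin{proof}[Proof of Item~\ref{it:nolinear} of Theorem~\ref{thm:finite}]
All limits in $n$ are taken along the given subsequence. Tightness implies that
\begin{equation}\label{eq:tight}
\lim_{\theta\to0}\ \limsup_{n}\ \max_xk^n_x(\theta c_n)=0 .
\end{equation}
We first show that $c_n\to0$. If not, then $c_n\geq s$ infinitely often, for some non-zero $s\ge0$. For any $\theta>0$, the vector $k^p(\theta s)$ has positive coordinates. It therefore dominates $-\log(\one-\eps v)$ for some $\eps>0$, with $v$ as in Lemma~\ref{lem:basic}. That lemma gives $\liminf_nk^n(\theta s)\geq-\log(\one-r)$, which contradicts~\eqref{eq:tight}.

Now fix $K\geq1$. By~\eqref{eq:steep}, $k^p(c_n/K)\geq c_n$ for large $n$, and so
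\[
k^{n-p}(c_n)\le k^n(c_n/K).
\]
Letting $n\to\infty$ and then $K\to\infty$, we deduce from~\eqref{eq:tight} that $k^{n-p}(c_n)\to0$. By continuity, $k^n(c_n)=k^p(k^{n-p}(c_n))\to0$. This says that $\ip{c_n}{Z_n}\to0$ in probability.
\end{proof}

\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}

Every positive $a_{xy}$ is at least $1$, and every pair with $a_{xy}>0$ lies on a cycle of such pairs. So $\beta>1$. Equip $\mathbb R^S$ with the norm $\|\ell\|:=\max_x\omega_x|\ell_x|$. The map $\Phi$ is positively homogeneous, and the equation defining $\omega$ gives
\begin{equation}\label{eq:nonexp}
\|\Phi\ell-\Phi\ell'\|\le\|\ell-\ell'\|\quad\text{and}\quad\|\Phi\ell\|=\|\ell\|,\qquad\ell,\ell'\in[0,\infty)^S .
\end{equation}
Write $\xi_n:=\beta^{-n}\ell(Z_n)$ and fix $\gamma'\in(\gamma,1)$. The next lemma says that, for a large population, $(\xi_n)$ is close to an orbit of $\Phi$.

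\begin{lem}\label{lem:shadow}
There is $C<\infty$ such that, whenever $L:=\|\ell(z)\|\geq C$,
\[
\Pb_z\Big(\sum_{n=0}^\infty\|\xi_{n+1}-\Phi\xi_n\|\le CL^{\gamma'}\Big)\geq1-\frac CL .
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
By Lemma~\ref{lem:basic}, $\|\ell(Z_n)\|$ is unbounded on survival. Apply Lemma~\ref{lem:shadow} at the first time it exceeds a level $L$, and let $L\to\infty$. Using~\eqref{eq:nonexp}, and the fact that $CL^{\gamma'}<L$ for large $L$, we find that almost surely on survival
\[
\eps_n:=\sum_{j\geq n}\|\xi_{j+1}-\Phi\xi_j\|\to0\qquad\text{and}\qquad\lim_{n\to\infty}\|\xi_n\|\in(0,\infty).
\]
The second statement is the final assertion of the theorem.

By~\eqref{eq:nonexp}, $\|\xi_{n+m}-\Phi^m\xi_n\|\le\eps_n$ for all $m$. Together with~\eqref{eq:cyclic}, this gives
\[
\|\xi_{n+m+\sigma j}-\xi_{n+m}\|\le2\eps_n\qquad\text{for all }m\geq n_0\text{ and }j\geq0 .
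\]
So $(\xi_{\sigma n+i})_n$ is Cauchy for each $i$. Its limit $\xi^{(i)}$ is non-zero, and $\xi^{(i+1)}=\Phi\xi^{(i)}$. Finally, $\xi^{(i)}=\Phi^{\sigma j}\xi^{(i)}$ for every $j$, so primitivity shows that all coordinates of $\xi^{(i)}$ are positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shadow}]
The lemma is obtained by iterating a one-step estimate.

\begin{clm}\label{clm:step}
If $L=\|\ell(z)\|$ is large enough, then $\Pb_z\big(\|\ell(Z_1)-\beta\Phi\ell(z)\|>L^{\gamma'}\big)\le1/L$.
\end{clm}

Let $L_n:=\|\ell(Z_n)\|$, and call step $n$ \emph{good} if $\|\ell(Z_{n+1})-\beta\Phi\ell(Z_n)\|\le L_n^{\gamma'}$. By~\eqref{eq:nonexp}, a good step satisfies $|L_{n+1}-\beta L_n|\le L_n^{\gamma'}$. Put $\beta_1:=(1+\beta)/2$. If $L$ is large and all steps before $n$ are good, then $L_n\geq\beta_1^nL$. By the claim and the Markov property, the probability that some step is not good is at most $\sum_n\beta_1^{-n}/L$.

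If all steps are good, then $L_{n+1}\le\beta L_n\big(1+(\beta_1^nL)^{\gamma'-1}\big)$. Hence $L_n\le2\beta^nL$ for all $n$, provided $L$ is large. It follows that
\[
\|\xi_{n+1}-\Phi\xi_n\|\le\beta^{-n-1}(2\beta^nL)^{\gamma'},
\]
and summing over $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:step}]
Let $\Sigma_{xy}$ be the number of type-$y$ children of the type-$x$ individuals of $z$. Then $\ell(Z_1)_y$ differs from $\max_x\log(\Sigma_{xy}\vee1)$ by at most $\log|S|$. Fix $\gamma''\in(\gamma,\gamma')$ and put $\Delta:=L^{\gamma''}$. By a union bound, it suffices to show that, for some $\delta>0$, all $x,y$ and all large $L$,
\begin{equation}\label{eq:pair}
\Pb_z\big(|\log(\Sigma_{xy}\vee1)-a_{xy}\ell(z)_x|>\Delta+1\big)\le2e^{-\delta\Delta}.
\end{equation}
This is trivial if $z(x)=0$ or $M_{xy}=0$. Otherwise, write $N:=z(x)$, $a:=a_{xy}$, $X:=X^x(y)$ and $\Sigma:=\Sigma_{xy}$, and let $\Lambda(B):=N\,\E[X\wedge B]/B$. Markov's inequality and the bound $1-e^{-t}\geq(t\wedge1)/2$ give
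\[
\Pb_z(\Sigma\geq B)\le\frac{\E_z[\Sigma\wedge B]}B\le\Lambda(B),
\qquad
\Pb_z(\Sigma\le B)\le e\,\E_z[e^{-\Sigma/B}]\le e^{1-\Lambda(B)/2}.
\]
Take $B_\pm:=N^ae^{\pm\Delta}$. If $B_-<e$, then the downward deviation in~\eqref{eq:pair} is impossible, so we need only consider values $B_\pm\geq e$. Since $\log B_\pm=O(L)$, condition~\eqref{eq:tails} gives
\[
\Lambda(B_\pm)=\exp\big(\mp\Delta/a+O(L^\gamma)\big).
\]
As $L^\gamma=o(\Delta)$, the first bound at $B_+$ and the second at $B_-$ yield~\eqref{eq:pair}.
\end{proof}

\section{Proof of Corollary~\ref{cor:counter}}\label{sec:counter}

\begin{proof}[Proof of Corollary~\ref{cor:counter}]
The process never dies out, $M$ is primitive, and~\eqref{eq:tails} holds with $a_{12}=4$, $a_{21}=a_{22}=1$ and $a_{11}=0$. Thus $\beta=\sigma=2$ and
\[
\Phi(\ell_1,\ell_2)=\big(\ell_2/2,\ \max(2\ell_1,\ell_2/2)\big).
\]
Let $N_n:=Z_n(2)$. For $n\geq1$ we have $Z_n(1)=N_{n-1}\le N_n$, so $N_n\le|Z_n|\le2N_n$. By Theorem~\ref{thm:power}, the limits
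\[
W_i:=\lim_{n\to\infty}2^{-(2n+i)}\log|Z_{2n+i}|,\qquad i\in\{0,1\},
\]
exist almost surely in $(0,\infty)$, and $\xi^{(0)}=(W_1/2,W_0)$. The key point is that neither limit determines the other.

\begin{clm}\label{clm:support}
The support of $(W_0,W_1)$ contains the cone $\mathcal C:=\{(w_0,w_1)\in(0,\infty)^2\colon 1/2<w_0/w_1<2\}$.
\end{clm}

Suppose that $U_n(|Z_n|)$ converges in probability to a non-constant limit $V$. Choose $b\in\mathbb R$ with $\Pb(V=b)=0$ such that $E:=\{V>b\}$ has probability in $(0,1)$. Since $U_n$ is non-decreasing, $\{U_n(|Z_n|)>b\}=\{|Z_n|\geq b_n\}$ for some $b_n\in[1,\infty]$. The indicators of these events converge to $\one_E$ in probability. Let $t_0,t_1\in[0,\infty]$ be limit points of $2^{-n}\log b_n$ along even and odd $n$ respectively. Then, up to null sets,
\[
\{W_i>t_i\}\subseteq E\subseteq\{W_i\geq t_i\},\qquad i\in\{0,1\}.
\]
As $0<\Pb(E)<1$, both $t_0$ and $t_1$ lie in $(0,\infty)$. Moreover, the events
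\[
\{W_0>t_0,\ W_1<t_1\}\qquad\text{and}\qquad\{W_0<t_0,\ W_1>t_1\}
\]
are both null. However, one of the corresponding open quadrants meets $\mathcal C$. If $t_0\le t_1$, the first contains $(1.1\,t_1,0.9\,t_1)$, and if $t_0>t_1$, the second contains $(0.9\,t_0,1.1\,t_0)$. This contradicts Claim~\ref{clm:support}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:support}]
Fix $(w_0,w_1)\in\mathcal C$ and a large even $n$. With positive probability, all copies of $\zeta$ used to form the first $n-2$ generations equal $1$. In that case $1\le N_{n-3}\le N_{n-2}\le2^n$. Now $N_{j+1}-N_j$ is a sum of $N_{j-1}$ independent copies of $\zeta$, so it takes each integer value at least $N_{j-1}$ with positive conditional probability. Since $2w_0>w_1$, the event
\[
N_{n-1}=\big\lceil e^{2^{n-1}w_1}\big\rceil,\qquad N_n=\big\lceil e^{2^nw_0}\big\rceil
\]
therefore has positive probability when $n$ is large. On this event, $\ell(Z_n)=2^n(w_1/2,w_0)+O(1)$.

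Because $(w_0,w_1)\in\mathcal C$, the map $\Phi$ interchanges $(w_1/2,w_0)$ and $(w_0/2,w_1)$. Apply Lemma~\ref{lem:shadow} from time $n$ onwards, with $L$ of order $2^n$, and use~\eqref{eq:nonexp}. With conditional probability at least $1/2$,
\[
\|\xi^{(0)}-(w_1/2,w_0)\|=O\big(2^{-n(1-\gamma')}\big).
\]
Since $\xi^{(0)}=(W_1/2,W_0)$ and $n$ can be arbitrarily large, $(w_0,w_1)$ lies in the support.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ah} S.~Asmussen and H.~Hering. Strong limit theorems for general supercritical branching processes with applications to branching diffusions. \emph{Z. Wahrsch. Verw. Gebiete}, 36:195--212, 1976.

\bibitem{bcoq} F.~Baccelli, G.~Cohen, G.~J. Olsder and J.-P. Quadrat. \emph{Synchronization and Linearity}. Wiley, 1992.

\bibitem{bbc} V.~Bansaye, T.~Berah and B.~Cloez. Strong law of large numbers and $L\log L$ condition for supercritical branching processes. arXiv:2503.03324, 2025.

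\bibitem{bk} J.~D. Biggins and A.~E. Kyprianou. Seneta--Heyde norming in the branching random walk. \emph{Ann. Probab.}, 25:337--360, 1997.

\bibitem{cs} H.~Cohn and H.-J. Schuh. On the continuity and the positivity of the finite part of the limit distribution of an irregular branching process with infinite mean. \emph{J. Appl. Probab.}, 17:696--703, 1980.

\bibitem{dh} E.~N. Dancer and P.~Hess. Stability of fixed points for order-preserving discrete-time dynamical systems. \emph{J. Reine Angew. Math.}, 419:125--139, 1991.

\bibitem{darling} D.~A. Darling. The Galton--Watson process with infinite mean. \emph{J. Appl. Probab.}, 7:455--456, 1970.

\bibitem{davies} P.~L. Davies. The simple branching process: a note on convergence when the mean is infinite. \emph{J. Appl. Probab.}, 15:466--480, 1978.

\bibitem{hering} H.~Hering. The non-degenerate limit for supercritical branching diffusions. \emph{Duke Math. J.}, 45:561--600, 1978.

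\bibitem{heyde} C.~C. Heyde. Extension of a result of Seneta for the super-critical Galton--Watson process. \emph{Ann. Math. Statist.}, 41:739--742, 1970.

\bibitem{hhz} R.~van der Hofstad, G.~Hooghiemstra and D.~Znamenski. Distances in random graphs with finite mean and infinite variance degrees. \emph{Electron. J. Probab.}, 12:703--766, 2007.

\bibitem{hz} W.~Hong and X.~Zhang. Asymptotic behaviour of heavy-tailed branching processes in random environments. \emph{Electron. J. Probab.}, 24, 2019.

\bibitem{hoppe} F.~M. Hoppe. Supercritical multitype branching processes. \emph{Ann. Probab.}, 4:393--401, 1976.

\bibitem{iyer} T.~Iyer. Growth scales and uniform integrability of branching processes in varying environments. arXiv:2607.05332, 2026.

\bibitem{ks} H.~Kesten and B.~P. Stigum. A limit theorem for multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.}, 37:1211--1223, 1966.

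\bibitem{moy} S.-T.~C. Moy. Extensions of a limit theorem of Everett, Ulam and Harris on multitype branching processes to a branching process with countably many types. \emph{Ann. Math. Statist.}, 38:992--999, 1967.

\bibitem{patterson} S.~J. Patterson. The limit set of a Fuchsian group. \emph{Acta Math.}, 136:241--273, 1976.

\bibitem{sb} H.-J. Schuh and A.~D. Barbour. On the asymptotic behaviour of branching processes with infinite mean. \emph{Adv. Appl. Probab.}, 9:681--723, 1977.

\bibitem{seneta68} E.~Seneta. On recent theorems concerning the supercritical Galton--Watson process. \emph{Ann. Math. Statist.}, 39:2098--2102, 1968.

\bibitem{seneta69} E.~Seneta. Functional equations and the Galton--Watson process. \emph{Adv. Appl. Probab.}, 1:1--42, 1969.

\end{thebibliography}

\end{document}
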